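\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Topological Entropy of Monoid Cellular Automata:\\ Exactly Computable in Dimension One,\\ Undecidable Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{monoid cellular automaton} is a cellular automaton over a finite monoid whose global map is a monoid endomorphism. Castronuovo, Dennunzio, Kari and Margara recently proved that the topological entropy is computable when the alphabet is a group, and that it is then $0$ or $+\infty$ in every dimension $D\geq2$. They conjectured that both statements extend to monoids.

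In dimension one we prove the first conjecture for all finite monoids, with an explicit formula. The entropy is a maximum over finitely many periodic idempotent backgrounds. Each background contributes the entropy of a group cellular automaton, plus one correction for each velocity at which non-invertible states can travel. In particular, the entropy is the logarithm of an algebraic number which can be computed exactly from the local rule.

In every dimension $D\geq2$ we disprove the second conjecture. In the plane, a rule with two states already has entropy $\log 9$. We also show that, for $D\geq2$, no algorithm decides whether the entropy equals the logarithm of a given integer, even over semilattices. Thus the exact computation of entropy extends from groups to monoids in dimension one, and in no other dimension.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A cellular automaton (CA) updates all the cells of a lattice $\ZZ^D$ simultaneously, by one local rule over a finite alphabet. Its topological entropy is the rate at which an observer of a large finite window receives new information. Hurd, Kari and Culik~\cite{HKC} proved that this number cannot be computed from the local rule, already for $D=1$. Guillon and Zinoviadis~\cite{GZ} characterized the values it can take. It is therefore natural to ask how much algebraic structure is needed to make it computable.

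D'Amico, Manzini and Margara~\cite{DMM} computed the entropy of linear CAs over $\ZZ/m\ZZ$. B\'eaur and Kari~\cite{BK} decided many properties of \emph{group cellular automata} (GCAs), that is, of CAs which are group endomorphisms. The most general result on entropy is due to Castronuovo, Dennunzio, Kari and Margara~\cite{CDKM}. They showed that the entropy of a GCA is computable in every dimension, that it is the logarithm of an integer for $D=1$, and that it is $0$ or $+\infty$ for $D\geq2$. This dichotomy had been conjectured for all CAs by Shereshevsky (see~\cite{MW}), and was refuted in that generality by Meyerovitch~\cite{Mey} by means of Kari's aperiodic tiles.

Every CA is an endomorphism for a suitable semigroup structure on its alphabet~\cite{CDKM}, so nothing can be gained for semigroups. The case left open in~\cite{CDKM} is that of \emph{monoid cellular automata} (MCAs). Tables~1 and~2 of that paper conjecture that their entropy is computable for $D=1$, and that the dichotomy holds for $D\geq2$. Table~1 also lists an exact formula as an open problem. Endomorphic CAs over algebras other than groups have been studied, with other aims, in~\cite{CMZ,ST}.

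In this paper we settle both conjectures. We write $\HH(F)$ for the topological entropy of $F$.

\begin{theorem}\label{thm:one}
There is an algorithm which, given a finite monoid by its multiplication table and the local rule of a one-dimensional MCA $F$ on it, outputs a real algebraic number $\lambda$ with $\HH(F)=\log\lambda$. The number $\lambda$ is given by its minimal polynomial and an isolating interval.
\end{theorem}

The algorithm evaluates an explicit formula (Theorem~\ref{thm:formula}), in which the group case of~\cite{CDKM} appears as one term. The difficulty is that the arguments for groups rest on cancellation. In a monoid one signal can erase another, so the entropy is not additive, and it need not be the logarithm of an integer (Remark~\ref{rem:golden}). We show that the non-invertible signals which spread over two-dimensional regions of space-time merge, at most times, into a periodic idempotent background. Relative to this background the other non-invertible signals travel along lines, and their contribution can be computed one velocity at a time.

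By a \emph{semilattice} we mean a commutative monoid in which every element is idempotent.

\begin{theorem}\label{thm:two}
Let $D\geq2$.
\begin{itemize}
\item[(1)] Some $D$-dimensional MCA on a finite semilattice has entropy $\log9$. For $D=2$ the semilattice can be taken to be $(\{0,1\},\max)$.
\item[(2)] No algorithm decides, given a $D$-dimensional MCA $F$ on a finite semilattice and an integer $k$, whether $\HH(F)=\log k$. This remains true under the promise that $\log k\leq\HH(F)<+\infty$.
\end{itemize}
\end{theorem}

The question in (2) is decidable for GCAs in every dimension by~\cite{CDKM}, and for one-dimensional MCAs by Theorem~\ref{thm:one}. Part (2) concerns exact computation. We do not determine whether the entropy of an MCA can be \emph{approximated} to any prescribed precision when $D\geq2$.

The proof of Theorem~\ref{thm:two} borrows several ideas. We reduce from the emptiness problem for probabilistic automata, as Blondel and Tsitsiklis~\cite{BT} did for the joint spectral radius, and we make matrices positive by a variant of Turakainen's construction~\cite{Tur}. Splitting states in order to create entropy is a device from~\cite{HM,GZ}. Keeping only boundedly many slices active, in order to pass to a higher dimension, is also done in~\cite{GZ}. Here these devices have to be realized by monoid endomorphisms.

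Section~\ref{sec:def} introduces MCAs, and Section~\ref{sec:ent} lists the known facts that we use. Theorem~\ref{thm:one} is proved in Section~\ref{sec:1D} and Theorem~\ref{thm:two} in Section~\ref{sec:D}.

\section{CAs and MCAs}\label{sec:def}

\noindent\textbf{Monoids.}
Let $M$ be a finite monoid with identity $1$, and let $G$ be its group of units. Since $M$ is finite, a product is a unit if and only if all its factors are. We fix $\omega\geq1$ such that $m^\omega$ is idempotent for every $m\in M$. Then $m^km^\omega=m^k$ for all $k\geq\omega$.

\medskip\noindent\textbf{Monoid cellular automata.}
Configurations $x\in M^{\ZZ^D}$ are multiplied cell by cell, and the shifts are given by $\sigma^w(x)_u=x_{u+w}$. An \emph{MCA} is a continuous map $F$ of $M^{\ZZ^D}$ which commutes with the shifts, preserves products and fixes the identity. Its local rule is a monoid homomorphism. Hence there are a finite non-empty set $N\subseteq\ZZ^D$ and endomorphisms $h_d$ of $M$, $d\in N$, with pairwise commuting images, such that $F(x)_u=\prod_{d\in N}h_d(x_{u-d})$.

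For a word $\gamma=d_1\cdots d_t\in N^t$ put
\[
h_\gamma=h_{d_t}\circ\dots\circ h_{d_1},\qquad d(\gamma)=d_1+\dots+d_t,\qquad \Delta(\gamma)=(d(\gamma),t).
\]
Then
\begin{equation}\label{eq:paths}
F^t(x)_u=\prod_{\gamma\in N^t}h_\gamma(x_{u-d(\gamma)}).
\end{equation}
The images of $h_\gamma$ and $h_{\gamma'}$ commute for distinct $\gamma,\gamma'\in N^t$, as one sees by looking at the last position where the two words differ. A submonoid $A$ is \emph{invariant} if $h_d(A)\subseteq A$ for all $d$. The group $G$ is invariant, and $F$ restricts to a GCA on it.

\medskip\noindent\textbf{Diagrams.}
A \emph{diagram} of $F$ is an element $x\in M^{\ZZ^D\times\ZZ}$ whose rows $x(t)\in M^{\ZZ^D}$ satisfy $x(t+1)=F(x(t))$ for all $t\in\ZZ$. For an invariant submonoid $A$, the diagrams with values in $A$ form a compact monoid $X_A$. The shifts act on it, and so does the time shift $\tau$. The compact group $X_G$ is denoted by $K$.

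\begin{lemma}\label{lem:lift}
Consider a finite system of equations between products of given diagrams and of unknowns. Assign to each unknown a closed set of configurations which $F$ maps into itself. Suppose that, for every $t$, the system has a solution in the assigned sets when the given diagrams are replaced by their rows at time $t$. Then it has a solution in diagrams whose rows lie in the assigned sets.
\end{lemma}
\begin{proof}
Applying the iterates of the endomorphism $F$ to a solution at time $-n$ gives a solution at all times $t\geq-n$. Take a limit point as $n\to\infty$.
\end{proof}

\section{Topological entropy}\label{sec:ent}

The entropy $\HH(F)$ is the supremum, over finite windows $U\subseteq\ZZ^D$, of the exponential growth rate in $T$ of the number of sequences $(F^t(x)|_U)_{0\leq t<T}$. It is finite when $D=1$. We write $\HH_S(Z)$ for the entropy of a map $S$ on a compact invariant set $Z$. We use the following standard facts (see~\cite{Wal}).

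\begin{itemize}
\item[(a)] Entropy does not increase in subsystems and factors, it is additive on products, and $\HH(F^n)=n\HH(F)$.
\item[(b)] The entropy of $F$ on $A^{\ZZ^D}$ equals $\HH_\tau(X_A)$. For $D=1$, let $s(A)$ be the entropy of the shift $\sigma=\sigma^1$ on the limit set $\bigcap_tF^t(A^\ZZ)$. Then $s(A)=\HH_\sigma(X_A)$. Both statements hold because $X_A$ is the inverse limit of the limit set under $F$.
\item[(c)] Call a diagram \emph{recurrent} if every state taken by a cell is taken by that cell at arbitrarily large positive and negative times. By Poincar\'e's theorem, every $\tau$-invariant probability measure is carried by recurrent diagrams. By the variational principle, if all recurrent diagrams lie in a countable union of closed invariant sets $Z_i$, then $\HH(F)\leq\sup_i\HH_\tau(Z_i)$.
\end{itemize}

We also need Bowen's addition theorem and three facts about one-dimensional GCAs.

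\begin{itemize}
\item[(d)] \cite[Theorem~19]{Bow}. Let a compact metrizable group $C$ act freely and continuously on a compact metrizable space $Z$, the orbits being the fibres of a continuous surjection $Z\to Z'$. Let $S$ denote continuous self-maps of $Z$, $Z'$ and $C$ which commute with this surjection and satisfy $S(zg)=S(z)S(g)$. Then $\HH_S(Z)=\HH_S(Z')+\HH_S(C)$.
\item[(e)] \cite[Theorem~3 and Section~7]{CDKM}. The entropy of a one-dimensional GCA is the logarithm of an integer which can be computed from the local rule.
\item[(f)] \cite[Sections~6.1 and~6.3]{CDKM}. Let $\Theta$ be a GCA on a finite group $G$ with no invariant normal subgroup other than $\{1\}$ and $G$. Then $G$ is abelian, or $\Theta$ is constant, or a positive power of $\Theta$ is a shift (possibly the identity).
\item[(g)] \cite{KS}. Every decreasing sequence of closed shift-invariant subgroups of $G^\ZZ$ is eventually constant.
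\end{itemize}

\section{Topological entropy of one-dimensional MCAs}\label{sec:1D}

In this section $D=1$. We fix $r\geq1$ with $N\subseteq[-r,r]$, and we put $c=2r|M|$.

\subsection{Tame elements}

Let $\Gamma$ be the directed graph on $M$ with an edge labelled $d$ from $m$ to $h_d(m)$, for all $m\in M$ and $d\in N$. A path is specified by its initial vertex and a word $\gamma$. The \emph{velocity} of a cycle $C$ is $d(C)/|C|$. Let $V_F$ be the set of velocities of the simple cycles of $\Gamma$. It is finite, and it is non-empty because of the loops at $1$. A path \emph{meets} a cycle if they have a common vertex, and it is \emph{bent} if it meets two simple cycles of different velocities.

By erasing loops, the multiset of edges of a path splits into a simple path and simple cycles. Hence, if all the simple cycles met by a path with word $\gamma$ have velocity $v\in V_F$, then
\begin{equation}\label{eq:straight}
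\big|d(\gamma)-v|\gamma|\big|\leq c .
\end{equation}

Let $\delta_m$ be the configuration equal to $m$ at the origin and to $1$ elsewhere. The \emph{track} of $m$ is
\[
\Tr(m)=\{(i,t):F^t(\delta_m)_i\notin G\}=\{\Delta(\gamma):h_\gamma(m)\notin G\}.
\]
For a finite non-empty set $V$ of rationals, let $M_V$ be the set of all $m$ whose track lies within bounded distance of the union of the lines $i=vt$, $v\in V$. We write $M_v$ for $M_{\{v\}}$. We have $\Tr(mm')=\Tr(m)\cup\Tr(m')$ and $(d,1)+\Tr(h_d(m))\subseteq\Tr(m)$. So $M_V$ is an invariant submonoid containing $G$. An element is \emph{tame} if it belongs to some $M_V$.

\begin{lemma}\label{lem:tame}
An element $m$ belongs to $M_V$ if and only if no path from $m$ to a non-unit is bent, and every simple cycle met by such a path has its velocity in $V$. In particular $M_V$ is computable, and the tame elements form the submonoid $M_{V_F}$.
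\end{lemma}
\begin{proof}
The condition is sufficient by~\eqref{eq:straight}, since a path meeting no cycle has length less than $|M|$. Conversely, a cycle $C$ met by a path can be inserted into it any number of times. If the path leads from $m$ to a non-unit, then $\Tr(m)$ contains a translate of $\NN\Delta(C)$, which forces the velocity of $C$ to be in $V$. If the path meets cycles $C,C'$ of different velocities, then $\Tr(m)$ contains a translate of $\NN\Delta(C)+\NN\Delta(C')$. This set is not within bounded distance of finitely many lines.
\end{proof}

To lighten the notation we write $X_V$ and $X_v$ for $X_{M_V}$ and $X_{M_v}$.

\subsection{Separating the velocities}

\begin{proposition}\label{prop:add}
Let $V\subseteq V_F$ be the disjoint union of non-empty sets $V'$ and $V''$. Then
\[
\HH_\tau(X_V)+\HH_\tau(K)=\HH_\tau(X_{V'})+\HH_\tau(X_{V''}).
\]
\end{proposition}
\begin{proof}
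Choose $n\geq|M|$ with $n|v-v'|>2c$ for all distinct $v,v'\in V_F$. In formula~\eqref{eq:paths} for $F^n$, let $\Phi'$ be the product over the words $\gamma$ such that $|d(\gamma)-vn|\leq c$ for some $v\in V'$. Let $\Phi''$ be the product over the other words. These are MCAs with commuting images, and $F^n(x)=\Phi'(x)\Phi''(x)$.

Let $m\in M_V$ and $\gamma\in N^n$ with $h_\gamma(m)\notin G$. The corresponding path meets a simple cycle, whose velocity $v$ lies in $V$. By Lemma~\ref{lem:tame} and~\eqref{eq:straight}, we have $h_\gamma(m)\in M_v$ and $|d(\gamma)-vn|\leq c$. Moreover $v\in V'$ if $m\in M_{V'}$, and $v\in V''$ if $m\in M_{V''}$. It follows that
\[
\Phi'(M_V^\ZZ)\subseteq M_{V'}^\ZZ,\quad \Phi''(M_V^\ZZ)\subseteq M_{V''}^\ZZ,\quad
\Phi'(M_{V''}^\ZZ)\subseteq G^\ZZ,\quad \Phi''(M_{V'}^\ZZ)\subseteq G^\ZZ .
\]
By the first two inclusions and Lemma~\ref{lem:lift}, the multiplication map $X_{V'}\times X_{V''}\to X_V$ is onto. The group $K$ acts on its fibres by $(x,y)g=(xg,g^{-1}y)$. By fact (d), it suffices to show that this action is free and transitive on each fibre.

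Suppose that $xg=x$ and $gy=y$. Apply $\Phi''$ to a row of the first equation and $\Phi'$ to the same row of the second. Since $\Phi''(x(t))$ and $\Phi'(y(t))$ are units, we get $\Phi''(g(t))=\Phi'(g(t))=1$. Thus $g(t+n)=1$ for all $t$, and the action is free.

Suppose that $x_1y_1=x_2y_2$, and fix $t$. For $j=1,2$ put
\[
a_j=\Phi'(x_j(t)),\quad\alpha_j=\Phi''(x_j(t)),\quad\beta_j=\Phi'(y_j(t)),\quad b_j=\Phi''(y_j(t)).
\]
The $\alpha_j$ and the $\beta_j$ are units, every $\alpha_j$ commutes with every $\beta_k$, and we have $a_1\beta_1=a_2\beta_2$ and $\alpha_1b_1=\alpha_2b_2$. Hence $g=\beta_1\beta_2^{-1}\alpha_1^{-1}\alpha_2\in G^\ZZ$ satisfies
\[
x_1(t+n)\,g=a_1\alpha_1g=a_2\alpha_2=x_2(t+n),\qquad
g\,y_2(t+n)=g\beta_2b_2=\beta_1b_1=y_1(t+n).
\]
By Lemma~\ref{lem:lift}, some $g\in K$ satisfies $x_1g=x_2$ and $gy_2=y_1$.
\end{proof}

\subsection{A single velocity}

A non-unit moving with velocity $v$ may emit units, which then spread in all directions. The next lemma allows us to cancel this emission and to obtain an exact travelling wave.

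\begin{lemma}\label{lem:affine}
Let $\Theta$ be a one-dimensional GCA on a finite group $G$. There is $k\geq1$ such that, for every $a\in G^\ZZ$, the map $A(g)=a\,\Theta(g)$ has a point with $A^k(g)=g$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. Note that $A^j(gg')=A^j(g)\Theta^j(g')$.

Suppose that $H$ is a non-trivial proper invariant normal subgroup, and let $k_1$ be given by the lemma for $G/H$. There is $g$ with $A^{k_1}(g)=ga'$ and $a'\in H^\ZZ$. Then $A^{k_1}(gg')=g\,a'\Theta^{k_1}(g')$ for $g'\in H^\ZZ$. If $k_2$ is given by the lemma for $\Theta^{k_1}$ on $H$, we can take $k=k_1k_2$.

Otherwise fact (f) applies. If $\Theta$ is constant, then $a$ is a fixed point. If $\Theta^j=\sigma^l$, then $A^j(g)=a'\sigma^l(g)$ with $a'=A^j(1)$. For $l=0$ we get $A^{j|G|}=\mathrm{id}$. For $l\neq0$, the equations $g_i=a'_ig_{i+l}$ can be solved recursively in both directions.

Finally, let $G$ be abelian and written additively. Put $I_j=(\Theta^j-\mathrm{id})(G^\ZZ)$, so that $I_{j'}\subseteq I_j$ whenever $j$ divides $j'$. By fact (g), there is $j$ such that $I_{j'}=I_j$ for all multiples $j'$ of $j$. Let $k=j|G|$ and $a'=A^j(0)$. Then
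\[
A^k(0)=\sum_{0\leq i<|G|}\Theta^{ij}(a')\equiv|G|\,a'=0\pmod{I_j}.
\]
So $A^k(0)\in I_k$, say $A^k(0)=g-\Theta^k(g)$. This means that $A^k(g)=g$.
\end{proof}

\begin{proposition}\label{prop:single}
Let $v\in V_F$. The sequence $F^t(M_v^\ZZ)$ is eventually constant, and
\[
\HH_\tau(X_v)-\HH_\tau(K)=|v|\,\big(s(M_v)-s(G)\big).
\]
\end{proposition}
\begin{proof}
For $n\geq1$ with $vn\in\ZZ$, define
\[
\Psi_n(x)_i=\prod_{\gamma\in N^n,\ |d(\gamma)-vn|\leq c}h_\gamma(x_{i+vn-d(\gamma)}).
\]
All these CAs have radius at most $c$, so $\Psi_n=\Psi_{n+q}$ for some $n,q\geq1$. Put $\Theta=\sigma^{vq}F^q$, and let $x\in M_v^\ZZ$. By Lemma~\ref{lem:tame} and~\eqref{eq:straight}, the factors of $\sigma^{vn}F^n(x)$ which are omitted in $\Psi_n(x)$ are units. The same holds for $n+q$. Therefore
\begin{equation}\label{eq:wave}
\Theta(F^n(x))\in F^n(x)\,G^\ZZ .
\end{equation}
Next let $g\in G^\ZZ$ satisfy $xg=x$. Then $h_\gamma(g_i)=1$ whenever $h_\gamma(x_i)$ is a unit. Hence $\sigma^{vn}F^n(g)=\Psi_n(g)$, and likewise for $n+q$. Thus
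\begin{equation}\label{eq:stab}
x\in M_v^\ZZ,\ g\in G^\ZZ,\ xg=x\quad\Longrightarrow\quad\Theta(F^n(g))=F^n(g).
\end{equation}

Let $y\in F^n(M_v^\ZZ)$, and write $\Theta(y)=ya$ according to~\eqref{eq:wave}. Then $\Theta(yg)=y\,a\Theta(g)$ for $g\in G^\ZZ$. By Lemma~\ref{lem:affine}, some $yg$ is fixed by $\Theta^k$, where $k$ does not depend on $y$. We now replace $q$ by $kq$, which preserves~\eqref{eq:stab}. With $Y=\{y\in M_v^\ZZ:\Theta(y)=y\}$, we have shown that
\begin{equation}\label{eq:dress}
F^n(M_v^\ZZ)\subseteq Y\,G^\ZZ .
\end{equation}
Clearly $F(Y)=Y$. By fact (g), $F^t(G^\ZZ)$ is equal to a fixed group $\Omega$ for all large $t$. For such $t$ we get $F^{n+t}(M_v^\ZZ)\subseteq Y\Omega$. Since $F(Y\Omega)=Y\Omega$, equality holds. This proves the first claim.

Let $\theta=\sigma^{vq}\tau^q$, acting on diagrams, and set
\[
X^\theta=\{x\in X_v:\theta x=x\},\qquad K'=\{g\in K:\theta^{|G|}g=g\},\qquad X'=X^\theta K'.
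\]
By~\eqref{eq:dress} and Lemma~\ref{lem:lift}, the multiplication map $X'\times K\to X_v$ is onto. The group $K'$ acts freely on its fibres by $(x,g)b=(xb,b^{-1}g)$.

To see that this action is transitive on each fibre, suppose that $x_1b_1g_1=x_2b_2g_2$ with $x_j\in X^\theta$, $b_j\in K'$ and $g_j\in K$. Then $x_2=x_1f$, where $f=b_1g_1g_2^{-1}b_2^{-1}$. Applying $\theta$ gives $x_1\theta(f)=x_1f$, so $z=\theta(f)f^{-1}$ satisfies $x_1z=x_1$. By~\eqref{eq:stab} we have $\theta z=z$. Hence $\theta^j(f)=z^jf$ for all $j\geq0$, and $f\in K'$. Therefore $g_1g_2^{-1}\in K'$, as required.

Fact (d), applied to $S=\tau$ and to $S=\sigma$, now gives
\[
\HH_S(X_v)-\HH_S(K)=\HH_S(X')-\HH_S(K').
\]
On $X'$ and on $K'$ we have $\tau^{q|G|}=\sigma^{-vq|G|}$, so that $\HH_\tau=|v|\HH_\sigma$ on these two sets. Fact (b) completes the proof.
\end{proof}

Induction on the number of velocities, using Propositions~\ref{prop:add} and~\ref{prop:single}, gives the entropy on the tame submonoid.

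\begin{corollary}\label{cor:tame}
The entropy of $F$ on $M_{V_F}^\ZZ$ is
\begin{equation}\label{eq:tame}
\HH_{\mathrm{tame}}(F):=\HH(F|_{G^\ZZ})+\sum_{v\in V_F}|v|\,\big(s(M_v)-s(G)\big).
\end{equation}
\end{corollary}

\subsection{Periodic backgrounds}

Let $P=(2r|M|^2)!$. If $C,C'$ are simple cycles of different velocities, then the determinant of $\Delta(C)$ and $\Delta(C')$ is non-zero and at most $2r|M|^2$ in absolute value. Hence
\begin{equation}\label{eq:lattice}
P\ZZ^2\subseteq\ZZ\Delta(C)+\ZZ\Delta(C').
\end{equation}
A \emph{background} is a configuration $e$ such that $ee=e$ and $\sigma^P(e)=F^P(e)=e$. The set $E$ of backgrounds is finite and contains the identity configuration.

For $e\in E$, the set $eM^\ZZ e$ is a monoid with identity $e$, and $F^P$ is an endomorphism of it. Grouping the cells into the blocks $[jP,(j+1)P)$, we regard this endomorphism as an MCA $F_e$ on the finite monoid $\prod_{0\leq i<P}e_iMe_i$. Let $T_e\subseteq eM^\ZZ e$ be the set of configurations all of whose blocks are tame for $F_e$. It is closed and invariant under $F^P$.

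The next proposition is the main step of the proof. It says that whatever reaches a window from far away is, at most times, tame relative to some background.

\begin{proposition}\label{prop:typical}
Let $W$ be a positive multiple of $P$, and let $\varepsilon>0$. There are $B$ and $L$ with the following property. If $x$ equals $1$ on $[-B,B]$ and $T\geq L$, then for all but at most $\varepsilon T$ of the multiples $t$ of $P$ in $[0,T)$, the configuration $F^t(x)$ agrees on $[-W,W)$ with an element of $\bigcup_{e\in E}T_e$.
\end{proposition}
\begin{proof}
We shall choose three large constants, in this order: $J$, depending on $F$ and $W$; then $L$; then $B$.

\emph{Step 1: particles and marks.}
A \emph{particle} is a pair $(i,\gamma)$, where $|i|>B$ and $\gamma$ is a word over $N$. Its \emph{position} is $(i,0)+\Delta(\gamma)$ and its \emph{type} is $h_\gamma(x_i)$. Its \emph{class} consists of its type and of its position modulo $P\ZZ^2$. By~\eqref{eq:paths}, $F^t(x)_j$ is the product of the types of the particles at $(j,t)$, and these factors commute pairwise.

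Consider a particle $(i,\gamma)$ in the strip $[-W,W)\times\NN$, and split its path from $x_i$ into a simple path and simple cycles. Since $|d(\gamma)|>B-W$, some simple cycle $C_0$ with $d(C_0)\neq0$ occurs at least $\mu$ times, where $\mu$ depends only on $F$, $W$, $B$ and tends to infinity with $B$. Choose such a cycle. The \emph{mark} of the particle is the pair formed by its class and the vector $\Delta_0=\Delta(C_0)$. The number $n_0$ of possible marks depends only on $F$.

Change the multiplicity of $C_0$ by an integer $a$ with $|a|<\mu$. This changes neither the support of the multiset of edges nor the difference between in-degree and out-degree at any vertex. By Euler's theorem, the new multiset comes from a path with the same endpoints. We conclude:
\begin{equation}\label{eq:slide}
\text{for $|a|<\mu$, a particle of the same type lies at the position translated by $a\Delta_0$.}
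\end{equation}

\emph{Step 2: regular times.}
Call $t$ \emph{regular} if every mark which occurs in the strip at time $t$ also occurs in the strip at $J$ or more times in $[t-L,t)$, and at $J$ or more times in $(t,t+L]$. In an interval of $L$ consecutive times, a given mark can violate this condition only at its first $J$ and last $J$ times of occurrence. So for $T\geq L$ there are at most $4Jn_0T/L$ irregular times in $[0,T)$. We choose $L\geq4Jn_0/\varepsilon$. It remains to treat a regular time $t$ divisible by $P$.

\emph{Step 3: saturation.}
Let $\mathcal D$ be the set of classes of the particles in $[-W,W)\times\{t\}$. Let $\mathcal S$ be the set of classes $(h_\gamma(m),p+\Delta(\gamma))$, where $(m,p)\in\mathcal D$ and the path from $m$ with word $\gamma$ is bent. For $p\in\ZZ^2$ put $S_p=\{m:(m,p)\in\mathcal S\}$. We claim that
\begin{equation}\label{eq:sat}
\text{if $p\in[-W,W)\times[t,t+P)$ and $m'\in S_p$, at least $\omega$ particles of type $m'$ lie at $p$.}
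\end{equation}

For each pair of classes which can be joined by a bent path, fix one such path in advance. Take the one joining some class in $\mathcal D$ to $(m',p)$. Write its word as $\alpha\beta\delta$, where simple cycles $C_1$ and $C_2$ of different velocities are based at the ends of $\alpha$ and of $\alpha\beta$. Put $\Delta_j=\Delta(C_j)$. Choose a mark which occurs at time $t$ and has this class of $\mathcal D$, and let $\Delta_0$ be its vector.

For $k=1$ or $k=2$, the vector $\Delta_1+k\Delta_2$ is not parallel to $\Delta_0$. So we can write
\[
(0,1)=\kappa(\Delta_1+k\Delta_2)+\kappa'\Delta_0 .
\]
Here $\kappa\neq0$, because the first coordinate of $\Delta_0$ is non-zero. Since $t$ is regular, the mark occurs in the strip at $J$ or more times $t_1$ with $|t-t_1|\leq L$ and $\kappa(t-t_1)>0$.

Let $p_1$ be the position of such an occurrence, and let $a$ be a multiple of $P$ nearest to $\kappa'(t-t_1)$. If $B$ is large in terms of $L$, then~\eqref{eq:slide} gives a particle of the same class at $p_1+a\Delta_0$. The vector $p-\Delta(\alpha\beta\delta)-p_1-a\Delta_0$ lies in $P\ZZ^2$. It equals $\kappa(t-t_1)(\Delta_1+k\Delta_2)+O(1)$, where the implied constant depends only on $F$ and $W$. By~\eqref{eq:lattice}, it can be written as $b_1\Delta_1+b_2\Delta_2$ with integers
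\[
b_1=\kappa(t-t_1)+O(1),\qquad b_2=k\kappa(t-t_1)+O(1).
\]
If $J$ is large enough, we can select $\omega$ times $t_1$ for which $b_1\geq|C_2|$, $b_2\geq0$, and the values of $b_2$ are distinct. Appending $\alpha C_1^{b_1}\beta C_2^{b_2}\delta$ to the words of the corresponding particles at $p_1+a\Delta_0$ yields $\omega$ particles of type $m'$ at $p$.

These particles are distinct. Indeed, $C_1^{|C_2|}$ is not a factor of a power of $C_2$, since the two cycles have different velocities. Remove the suffix $\delta$ from one of the resulting words. The longest suffix of the remainder which is also a suffix of a power of $C_2$ then has length $b_2|C_2|+\ell$, where $\ell$ depends only on $C_1$, $\beta$ and $C_2$. So the word determines $b_2$, and~\eqref{eq:sat} follows.

\emph{Step 4: the background.}
The box in~\eqref{eq:sat} meets every residue class modulo $P\ZZ^2$, so the elements of each $S_p$ commute pairwise. Define $\hat e_p=\prod_{m\in S_p}m^\omega$. We have
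\[
S_{(i,s+1)}=\bigcup_{d\in N}h_d(S_{(i-d,s)}).
\]
The inclusion $\supseteq$ holds because extensions of bent paths are bent. For the other inclusion, insert into a bent path $P$ copies of the later of its two cycles. This does not change the final class, and the new path is still bent after its last edge is removed.

It follows that $\hat e$ is an idempotent diagram, periodic under $P\ZZ^2$. So $e=\hat e(t)$ is a background. By~\eqref{eq:sat}, for $i\in[-W,W)$ the element $F^t(x)_i$ commutes with $e_i$ and is unchanged when multiplied by it.

Fix a block contained in $[-W,W)$. Let $y_0$ be equal to $F^t(x)$ on this block and to $1$ elsewhere. Then $y=ey_0$ is equal to $F^t(x)$ on the block and to $e$ elsewhere. We have $F^s(y)_j=\hat e_p\,F^s(y_0)_j$, where $p=(j,t+s)$. Moreover $F^s(y_0)_j$ is a product of elements $h_\gamma(m)$, where $m$ is the type of a particle at time $t$ in a cell $i$ of the block, and $\Delta(\gamma)=(j-i,s)$.

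Suppose that $|j-i-vs|>c$ for all $i$ in the block and all $v\in V_F$. By~\eqref{eq:straight}, all these paths are bent, so all the elements $h_\gamma(m)$ lie in $S_p$. For $m'\in S_p$ we have $(\hat e_pm')^\omega=\hat e_p$. Hence $F^s(y)_j$ is a unit of $\hat e_pM\hat e_p$. This shows that the track of the block under $F_e$ stays within bounded distance of finitely many lines, so the block is tame. The configuration equal to $F^t(x)$ on $[-W,W)$ and to $e$ elsewhere therefore belongs to $T_e$.
\end{proof}

\subsection{The formula and the algorithm}

\begin{theorem}\label{thm:formula}
For every one-dimensional MCA $F$,
\[
\HH(F)=\frac1P\,\max_{e\in E}\HH_{\mathrm{tame}}(F_e),
\]
where $\HH_{\mathrm{tame}}(F_e)$ is given by formula~\eqref{eq:tame} applied to $F_e$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:tame}, $\HH_{\mathrm{tame}}(F_e)$ is the entropy of $F^P$ on $T_e$. This gives the inequality $\geq$.

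For the converse, let $R(w,k)$ be the number of sequences $(F^{Ps}(x)|_{[-w,w)})_{0\leq s<k}$. Let $R_e(w,k)$ be the number of those obtained from $x\in T_e$. Fix $w$, $k$ and $\varepsilon$, and apply Proposition~\ref{prop:typical} with $W\geq w+rPk$.

Let $x$ be equal to $1$ on $[-B,B]$, and let $\ell$ be large. Cut the time interval $[0,Pk\ell)$ into $\ell$ pieces of length $Pk$. At most $\varepsilon Pk\ell$ of them start at an exceptional time. On each of the other pieces, the sequence seen in $[-w,w)$ is one of those counted by $\sum_eR_e(w,k)$.

An arbitrary configuration is the product of such an $x$ and a configuration supported in $[-B,B]$, and its sequence is the product of the two sequences. Therefore
\[
R(w,k\ell)\leq|M|^{2B+1}\cdot2^\ell\cdot\Big(\sum_{e\in E}R_e(w,k)\Big)^\ell\cdot|M|^{2wk\cdot\varepsilon Pk\ell}.
\]
Take logarithms and divide by $k\ell$. Then let $\ell\to\infty$, $\varepsilon\to0$, $k\to\infty$ and $w\to\infty$, in this order. We obtain $\HH(F^P)\leq\max_e\HH_{\mathrm{tame}}(F_e)$.
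\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The set $E$ and the local rules of the automata $F_e$ are computable. For each $F_e$, Lemma~\ref{lem:tame} provides the velocities and the submonoids occurring in~\eqref{eq:tame}, and fact (e) provides the first term.

Let $A$ be one of these submonoids, or the group of units. The sofic shifts $F_e^t(A^\ZZ)$ are computable, and they are eventually equal by Proposition~\ref{prop:single} and fact (g). Equality of sofic shifts is decidable, and the entropy of a sofic shift is the logarithm of the spectral radius of a computable non-negative integer matrix~\cite[Chapters~3 and~4]{LM}. We can thus iterate until two consecutive images agree, and then compute $s(A)$.

By Theorem~\ref{thm:formula}, $\exp\HH(F)$ is the maximum of finitely many products of rational powers of explicitly known positive algebraic numbers. Exact arithmetic with real algebraic numbers finishes the computation.
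\end{proof}

\begin{remark}\label{rem:golden}
On the semilattice $\{0,1\}^2$ let $C(a,b)_i=(a_i,\max\{b_i,a_i,a_{i+1}\})$, and let $F=\sigma C$. Since $C^2=C$, the map $F$ acts as the shift on the image of $C$. Counting the choices of $b_i$ for each pair $(a_i,a_{i+1})$ gives the transfer matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Hence $\HH(F)=\log\frac{3+\sqrt5}2$, a value which no GCA can have.
\end{remark}

\section{Topological entropy of $D$-dimensional MCAs}\label{sec:D}

We work in dimension two until Subsection~\ref{sub:raise}. The product of a semilattice is written $\vee$, and its identity is its least element. Put $a=(1,0)$ and $b=(0,1)$.

An \emph{$a$-wave} is a diagram invariant under the space-time translation $(a,1)$. It is determined by its row at time $0$, on which $\tau$ acts as $\sigma^{-a}$. It is also determined by its values, at all times, on a single column of cells. We define $b$-waves symmetrically. A sequence of integers $(y_i)$ is a \emph{walk} if $|y_{i+1}-y_i|\leq1$ for all $i$. Among the $3^T$ walks of $T$ steps from a given point, at least $3^T/(2T+1)$ are closed, because the central trinomial coefficient is the largest one.

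\subsection{A rule with two states}

Let $F_0$ be the MCA on $(\{0,1\},\max)$ defined by
\[
F_0(x)_u=\max_{d\in N}x_{u-d},\qquad N=\{(1,1),(1,0),(0,1),(2,1),(1,2)\}.
\]
This is growth with the von Neumann neighborhood, composed with a diagonal shift. The sums of $t$ elements of $N$ are the points $(i,j)$ with $|i-t|+|j-t|\leq t$.

A diagram $\chi$ of $F_0$ is non-decreasing in the direction $(a,1)$. So $\chi^a_p=\lim_n\chi_{p-n(a,1)}$ exists. Being a limit of translates of $\chi$, it is a diagram, and it is an $a$-wave. We define $\chi^b$ in the same way.

\begin{lemma}\label{lem:waves}
Every recurrent diagram $\chi$ of $F_0$ satisfies $\chi=\chi^a\vee\chi^b$.
\end{lemma}
\begin{proof}
Clearly $\chi\geq\chi^a\vee\chi^b$. Let $\chi_p=1$; after a translation, $p$ is the origin. There are $d_1,d_2,\dots\in N$ such that $\chi$ equals $1$ at all the points $p_n=(-I_n,-J_n,-n)$, where $(I_n,J_n)=d_1+\dots+d_n$.

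If the sequence $(d_n)$ is eventually equal to $a$, then $\chi^a$ equals $1$ at some $p_n$. Since $\chi^a$ is a diagram, it equals $1$ at $p$. The same argument applies to $b$. We show that in all the other cases $\chi$ is identically $1$, so that the lemma is trivial.

We have $\chi_{(i,j,t)}=1$ as soon as, for some $n\geq-t$,
\begin{align*}
(I_n+J_n-n)+i+j-t&\geq0,& (3n-I_n-J_n)+3t-i-j&\geq0,\\
(n+I_n-J_n)+t+i-j&\geq0,& (n-I_n+J_n)+t-i+j&\geq0.
\end{align*}
The four brackets are non-negative and non-decreasing in $n$. If $d_n\notin\{a,b\}$ infinitely often, the first bracket tends to infinity. Then $\chi_{(i,j,t)}=1$ for all $t\geq|i|+|j|$. If both $a$ and $b$ occur infinitely often, the other three brackets tend to infinity. Then $\chi_{(i,j,t)}=1$ for all $t\leq i+j$. In both cases recurrence implies that $\chi$ is identically $1$.
\end{proof}

\begin{proposition}\label{prop:nine}
$\HH(F_0)=\log9$.
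\end{proposition}
\begin{proof}
The supports of the rows of $a$-waves are the sets closed under the addition of $(-1,1)$, $(0,1)$ and $(1,1)$. These are $\emptyset$, $\ZZ^2$, and the sets $\{(i,j):j\geq y_i\}$, where $(y_i)$ is a walk. A pattern on $[1,T]\times[-w,w]$ is determined by the walk truncated to the range $[-w,w+1]$. So there are at most $(2w+2)3^T$ such patterns, and the $a$-waves have entropy at most $\log3$. By symmetry the same holds for the $b$-waves. Lemma~\ref{lem:waves} and facts (a) and (c) give $\HH(F_0)\leq\log9$.

Let $Y^a_T$ be the system of $a$-waves whose walk stays in $[0,2T]$, and define $Y^b_T$ symmetrically. Concatenating closed walks of $T$ steps based at height $T$ shows that both systems have entropy at least $\frac1T\log\frac{3^T}{2T+1}$. The elements of $Y^a_T$ vanish on the cells with $j<0$, and those of $Y^b_T$ on the cells with $i<0$. Hence the join of two such waves determines both of them. So $Y^a_T\times Y^b_T$ embeds in the diagrams of $F_0$. Letting $T\to\infty$ completes the proof.
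\end{proof}

\subsection{Undecidability in dimension two}

We now let the walk of an $a$-wave read a word written on the horizontal lines of the plane.

A \emph{probabilistic automaton} over a finite alphabet $\Sigma$ consists of rational stochastic $n\times n$ matrices $Q_c$ for $c\in\Sigma$, a rational probability row vector $\mu$, and a column vector $f\in\{0,1\}^n$. It \emph{accepts} $w=c_1\cdots c_k$ if $\mu Q_wf>\frac12$, where $Q_w=Q_{c_1}\cdots Q_{c_k}$. It is undecidable whether a given probabilistic automaton accepts some word (\cite{NH}; see~\cite[Theorem~1]{Rote}).

Fix such an automaton. Let $\Lambda=\Sigma\cup\{\vdash,\dashv\}$, and let $\circ$ be one more symbol. We write $\one$ for a column vector of ones.

\begin{lemma}\label{lem:matrices}
One can compute $q$ and positive rational $q\times q$ matrices $A_c$, for $c\in\Lambda\cup\{\circ\}$, such that for every word $c_1\cdots c_T$
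\begin{equation}\label{eq:product}
\one^{\mathsf T}A_{c_1}\cdots A_{c_T}\one=q\prod\vartheta(w).
\end{equation}
The product runs over the occurrences in $c_1\cdots c_T$ of factors ${\vdash}w{\dashv}$ with $w\in\Sigma^*$. The numbers $\vartheta(w)$ lie in $(0,2]$, and $\vartheta(w)>1$ if and only if $w$ is accepted.
\end{lemma}
\begin{proof}
Let $q=2n$, $\epsilon=1/(2q)$, $\uu=\one^{\mathsf T}/q$, $U=\one\uu$ and $\rho=f-\frac12\one$. Put $A_\circ=U$ and, for $c\in\Sigma$,
\[
A_c=U+\epsilon\begin{pmatrix}Q_c&-Q_c\\-Q_c&Q_c\end{pmatrix},\qquad
A_\vdash=U+\epsilon\,\one(\mu,-\mu),\qquad
A_\dashv=U+\epsilon\begin{pmatrix}\rho\\-\rho\end{pmatrix}\uu .
\]
All these matrices are positive. For $z=\uu+(y,-y)$, where $y$ is any row vector of length $n$, we have
\[
zA_\circ=\uu,\quad zA_\vdash=\uu+\epsilon(\mu,-\mu),\quad zA_c=\uu+2\epsilon(yQ_c,-yQ_c),\quad zA_\dashv=(1+2\epsilon\,y\rho)\uu .
\]
Starting from $z=\uu$, induction on $T$ gives~\eqref{eq:product} with
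\[
\vartheta(w)=1+2^{|w|+1}\epsilon^{|w|+2}\big(\mu Q_wf-\tfrac12\big).\qedhere
\]
\end{proof}

Let $R$ be a common denominator of all the entries of the matrices $A_c$. We build an MCA $F$ in three stages.

\medskip\noindent\textbf{The base automaton.}
Order $\Lambda$ linearly, and let $L_0=\{0,\dots,q\}\times\Lambda$ with componentwise maximum. For a configuration $(z,\lambda)$ put $\chi=\min(z,1)$. Define the MCA $\mathcal B(z,\lambda)=(z',\lambda')$ by
\[
z'_u=\max\{z_{u-a},\ q\chi_{u-(1,1)},\ F_0(\chi)_u\},\qquad
\lambda'_u=\max\{\lambda_{u-a},\lambda_u,\lambda_{u+a}\}.
\]
The layer $\chi$ evolves according to $F_0$, and $\mathcal B\geq\sigma^{-a}$ cell by cell.

\medskip\noindent\textbf{Blocks.}
Let $\Pi=\{-1,0\}\times\{-2,-1,0,1\}$ and $L=L_0^\Pi$. Define $\xi:L_0^{\ZZ^2}\to L^{\ZZ^2}$ and $\zeta:L^{\ZZ^2}\to L_0^{\ZZ^2}$ by
\[
\xi(x)_u=(x_{u+k})_{k\in\Pi},\qquad \zeta(y)_u=\bigvee_{k\in\Pi}y_{u-k}(k).
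\]
Both maps are homomorphisms, and they satisfy $\zeta\xi=\mathrm{id}$ and $\xi\zeta\geq\mathrm{id}$. Consequently $\xi\mathcal B\zeta\geq\sigma^{-a}$.

We give each pattern $\ell=(z,\lambda)\in L$ a positive integer weight $\nu(\ell)$. Suppose that $z_{(0,0)}=s'>0$ and $z_{(0,-1)}=0$. Suppose also that there is exactly one $\delta\in\{-1,0,1\}$ with $z_{(-1,-\delta)}=s>0$ and $z_{(-1,-\delta-1)}=0$. Then $\nu(\ell)=RA_c(s,s')$, where $c=\lambda_{(0,0)}$ if $\delta=1$, and $c=\circ$ otherwise. In all the other cases $\nu(\ell)=1$.

\medskip\noindent\textbf{Decorations.}
Let $M=\{(\ell,k):\ell\in L,\ 0\leq k<\nu(\ell)\}$, and call $k$ the \emph{decoration}. Declare $(\ell,k)\leq(\ell',k')$ if $\ell<\ell'$, or if $\ell=\ell'$ and $k\leq k'$. This makes $M$ a semilattice: when $\ell$ and $\ell'$ are incomparable, the join is $(\ell\vee\ell',0)$. The maps $\pi(\ell,k)=\ell$ and $\iota(\ell)=(\ell,0)$ are homomorphisms, and we apply them cell by cell. Hence
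\[
F(x)=\sigma^{-a}(x)\vee\iota\xi\mathcal B\zeta\pi(x)
\]
is an MCA on $M$, computable from the probabilistic automaton.

\begin{proposition}\label{prop:red}
If no word is accepted, then $\HH(F)=\log(9R)$. Otherwise $\log(9R)<\HH(F)<+\infty$.
\end{proposition}
\begin{proof}
We have $\pi F=\xi\mathcal B\zeta\pi$. So for every diagram $x$ of $F$ there is a diagram $(z,\lambda)$ of $\mathcal B$ with $\pi x=\xi(z,\lambda)$.

\emph{Step 1: the $a$-waves.}
Let $X^a$ be the system of $a$-waves of $F$ in which $\lambda$ is constant on each horizontal line. We write $\lambda(j)$ for its value at height $j$. In a row of such a wave, either $z$ is identically $0$, or $z$ is identically $q$, or there are a walk $(y_i)$ and states $s_i\in\{1,\dots,q\}$ such that
\[
z_{(i,j)}=0\ \text{ for }j<y_i,\qquad z_{(i,y_i)}=s_i,\qquad z_{(i,j)}=q\ \text{ for }j>y_i .
\]
Conversely, all such data, with arbitrary decorations, define an element of $X^a$.

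Only the cells $(i,y_i)$ can have weight different from $1$. The weight of such a cell is $RA_{c_i}(s_{i-1},s_i)$, where $c_i=\lambda(y_i)$ if $y_i=y_{i-1}+1$, and $c_i=\circ$ otherwise. Fix $\lambda$ and $y_0,\dots,y_T$. By~\eqref{eq:product}, the number of choices of $s_0,\dots,s_T$ and of the decorations in the columns $1,\dots,T$ is
\begin{equation}\label{eq:count}
qR^T\prod\vartheta(w),
\end{equation}
where the product runs over the occurrences of factors ${\vdash}w{\dashv}$ in $c_1\cdots c_T$.

\emph{Step 2: the upper bound.}
Let $x$ be a recurrent diagram. Since $\lambda$ is non-decreasing in time, it is constant in time, and therefore constant on horizontal lines. The diagram $x$ is non-decreasing in the direction $(a,1)$, so $x^a_p=\lim_nx_{p-n(a,1)}$ defines an element $x^a\in X^a$. Its base layers are $z^a$ and $\lambda$, and $\min(z^a,1)=\chi^a$.

Iterating the local rules along the direction $(a,1)$ and using monotonicity, we get
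\[
x=x^a\vee\iota\xi(z,\lambda),\qquad z_p=\max\{z^a_p,\ q\chi_{p-(1,1,1)},\ \chi_p\}.
\]
By Lemma~\ref{lem:waves}, $\chi=\chi^a\vee\chi^b$. Thus $x$ is the image of $(x^a,\chi^b)$ under a fixed sliding block code. By facts (a) and (c),
\[
\HH(F)\leq\HH_\tau(X^a)+\log3 .
\]

We now count the patterns of rows of $X^a$ on $[1,T]\times[-m,m]$. Such a pattern does not change if $\lambda$ is replaced by a fixed letter at the heights outside $[-m-2,m+2]$, and the decorations at those heights are set to $0$. So only $|\Lambda|^{2m+5}$ choices of $\lambda$ are needed. If $y_0,\dots,y_T$ avoids $[-m-2,m+2]$, the pattern is one of those obtained with $z$ identically $0$ or $q$. There are at most $(2T+2m+5)3^T$ other walks.

If no word is accepted, then~\eqref{eq:count} is at most $qR^T$. Hence $\HH_\tau(X^a)\leq\log(3R)$ and $\HH(F)\leq\log(9R)$. In any case~\eqref{eq:count} is at most $q(2R)^T$, so $\HH(F)$ is finite.

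\emph{Step 3: the lower bound.}
Fix $\lambda$, and let $X^a_T\subseteq X^a$ consist of the waves with this $\lambda$ whose walk stays in $[0,2T]$. For $\chi\in Y^b_{T'}$, put $z_p=\max\{q\chi_{p-(1,1,1)},\chi_p\}$, and let $\lambda_0$ be identically equal to the least letter. Then $(z,\lambda_0)$ is a diagram of $\mathcal B$. So $\hat\chi=\iota\xi(z,\lambda_0)$ is a diagram of $F$, and it is trivial on the cells with $i<0$.

For $x\in X^a_T$, the join $x\vee\hat\chi$ determines $x$ through the column $i=-1$, and it determines $\chi$ through the line $j=-1$. So $X^a_T\times Y^b_{T'}$ embeds in the diagrams of $F$. Letting $T'\to\infty$, we obtain
\begin{equation}\label{eq:lower}
\HH(F)\geq\HH_\tau(X^a_T)+\log3 .
\end{equation}

First take $\lambda$ constant, so that the product in~\eqref{eq:count} is empty. Concatenating closed walks gives $\HH_\tau(X^a_T)\geq\log R+\frac1T\log\frac{3^T}{2T+1}$. Letting $T\to\infty$, we get $\HH(F)\geq\log(9R)$.

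Now suppose that $w$ is accepted. Let $\lambda$ be the periodic repetition, from bottom to top, of the word ${\vdash}w{\dashv}$, whose length we denote by $l$. Every factor of the product in~\eqref{eq:count} then equals $\vartheta(w)>1$, and every run of $2l$ upward steps contributes at least one factor.

Cut a uniformly random walk of $T$ steps into blocks of $2l$ steps. Each block consists of upward steps with probability $3^{-2l}$, independently of the others. By Hoeffding's inequality there is $\eta>0$ such that all but an exponentially small fraction of the walks have at least $\eta T$ such blocks. For large $T$, at least half of the closed walks therefore do. Concatenating these closed walks gives
\[
\HH_\tau(X^a_T)\geq\log R+\frac1T\log\frac{3^T\vartheta(w)^{\eta T}}{4T+2}.
\]
For large $T$ the right-hand side exceeds $\log(3R)$. By~\eqref{eq:lower}, $\HH(F)>\log(9R)$.
\end{proof}

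\subsection{Proof of Theorem~\ref{thm:two}}\label{sub:raise}

\begin{lemma}\label{lem:raise}
From a $D$-dimensional MCA $F$ on $M$ one can compute a $(D+1)$-dimensional MCA $F'$ with $\HH(F')=\HH(F)$. If $M$ is a semilattice, so is the alphabet of $F'$.
\end{lemma}
\begin{proof}
By adding trivial endomorphisms, we may assume that $N\supseteq\{-1,0,1\}^D$. Let $M'$ be obtained from $M$ by adjoining a new identity $1'$ and a new zero $0'$. Extend each $h_d$ by $h_d(1')=1'$ and $h_d(0')=0'$. Let $\kappa$ be the endomorphism of $M'$ which fixes $1'$ and maps everything else to $0'$. Then
\[
F'(x)_{(u,k)}=\kappa(x_{(u,k-1)})\prod_{d\in N}h_d(x_{(u-d,k)})\qquad(u\in\ZZ^D,\ k\in\ZZ)
\]
defines an MCA on $M'$.

Give rank $0$ to $1'$, rank $1$ to the elements of $M$, and rank $2$ to $0'$. The rank of $F'(x)_{(u,k)}$ is at least that of $x_{(u-d,k)}$ for every $d\in N$, including $d=0$. In a recurrent diagram the ranks are therefore constant in time, and hence constant on each slice $\ZZ^D\times\{k\}$. Moreover, a slice of positive rank forces the next one to have rank $2$.

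So at most one slice has rank $1$. If there is one, it carries a diagram of $F$, with $1'$ in all the lower slices and $0'$ in all the higher ones. Conversely, every diagram of $F$ can be extended in this way. The recurrent diagrams of $F'$ thus lie in countably many subsystems, each of which is a fixed point or a copy of $X_M$. Facts (a) and (c) give $\HH(F')=\HH(F)$.
\end{proof}

For $D=2$, part (1) of Theorem~\ref{thm:two} is Proposition~\ref{prop:nine}. Part (2) follows from Proposition~\ref{prop:red}, with $k=9R$, and from the undecidability of emptiness for probabilistic automata. Lemma~\ref{lem:raise} carries both statements to every $D>2$. \qed

\begin{remark}
Table~2 of~\cite{CDKM} also suggests that an MCA has zero entropy only if it is equicontinuous. This fails for $F(x)_u=\max\{x_u,x_{u-d}\}$ on $\{0,1\}$, for any $d\neq0$. Each cell changes state at most once, so the entropy is zero. On the other hand, a single $1$ placed arbitrarily far away in the direction $-d$ eventually reaches the origin.
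\end{remark}

\section{Conclusions and Further Work}

The following table compares the results of~\cite{CDKM} with those obtained here.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & Groups~\cite{CDKM} & Monoids (this paper)\\ \hline
$D=1$: value of $\exp\HH$ & computable integer & computable algebraic number\\ \hline
$D\geq2$: $0<\HH<+\infty$ & impossible & possible\\ \hline
$D\geq2$: is $\HH=\log k$? & decidable & undecidable\\ \hline
\end{tabular}
\end{center}

Two questions remain. First, our one-dimensional algorithm uses a very large period $P$, whereas the algorithm of~\cite{CDKM} for groups runs in polynomial time. We do not know the complexity of the problem for monoids. Second, the gap between the two cases of Proposition~\ref{prop:red} can be arbitrarily small. It is therefore still possible that, for $D\geq2$, the entropy of an MCA can be approximated effectively, and that the properties $\HH=0$ and $\HH=+\infty$ are decidable.

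\end{document}
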